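\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Conf}{\operatorname{Conf}}

\begin{document}

\title{Terminal singularities whose links have infinitely many Stein fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every complex dimension $n\geq 4$, we exhibit an isolated terminal hypersurface singularity whose link has Stein fillings of infinitely many homotopy types. The links are Brieskorn manifolds and can be chosen to be Sasaki--Einstein.
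\end{abstract}

\maketitle

\section{Introduction}

The link of an isolated complex singularity carries a canonical contact structure, and a basic problem is to decide how many Stein fillings it has. The known results suggest that mild singularities have few. For a smooth point, every Stein filling is diffeomorphic to a ball, by a theorem of Eliashberg, Floer and McDuff \cite{McD}. For canonical surface singularities, Ohta and Ono \cite{OO1} proved uniqueness up to diffeomorphism. For log terminal surface singularities, Bhupal and Ono \cite{BO} proved finiteness. Worse surface singularities behave differently: their links can have infinitely many minimal symplectic fillings \cite{OO2,KO}, and even infinitely many Stein fillings \cite{AO}.

In higher dimensions, contact manifolds with infinitely many Stein fillings were constructed by Oba \cite{Ob} in dimensions $4k-1$ and by Zhou \cite{Z3} in all odd dimensions. These examples come from open books, or spinal open books, designed for the purpose. For the link of a singularity the monodromy is prescribed, and the available results point towards rigidity. By work of McLean \cite{McL}, the link of a terminal hypersurface singularity is asymptotically dynamically convex in the sense of Lazarev \cite{La}. For such contact manifolds, much of Floer theory is independent of the choice of a topologically simple filling, and this has led to uniqueness theorems \cite{La,Z1,Z2}. It is asked in \cite{Z1} whether all Liouville fillings of such a manifold have the same cohomology.

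We show that finiteness fails already for terminal singularities, the mildest class in the minimal model program.

\begin{theorem}\label{thm:main}
For every $n\geq4$ there is an isolated terminal hypersurface singularity of complex dimension $n$ such that:
\begin{enumerate}
\item its link has Stein fillings of infinitely many homotopy types;
\item its link carries a Sasaki--Einstein metric.
\end{enumerate}
\end{theorem}

For $n=4$ one can take $x^8+y^4+t^{16}+w_1^3+w_2^3$. We deduce Theorem \ref{thm:main} from the following statement.

\begin{theorem}\label{thm:general}
Let $R=w_1^{a_1}+\dots+w_m^{a_m}$, where $m\geq2$ and $a_i\geq2$. Suppose that
\begin{equation}\label{eq:eigen}
k_1/a_1+\dots+k_m/a_m\in\Z\quad\text{for some integers } 0<k_i<a_i .
\end{equation}
Put $n=m+2$ and $\Lambda=\Z[1/(a_1\cdots a_m)]$. Then the link of $x^8+y^4+t^{16}+R$ has simply connected Stein fillings $W_j$, $j\geq0$, such that $\Lambda/j\Lambda$ is a direct summand of $H_{n-1}(W_j;\Lambda)$.
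\end{theorem}

The fillings are Lefschetz fibrations obtained from families of plane curves over a disk. The $W_j$ differ from one another by partial twists of a monodromy factorization. This operation was studied by Auroux, Donaldson and Katzarkov \cite{ADK} and applied to braids by Baykur and Van Horn-Morris \cite{BV}. Its use in higher dimensions, where the Picard--Lefschetz formula shows that it creates torsion, is due to Oba \cite{Ob}.

To create torsion in this way we need a factorization whose vanishing cycles fail to span the homology of the fiber, whereas those of a Milnor fiber do span. Our main step is to construct such a factorization of the prescribed monodromy. It comes from a disconnected, non-holomorphic curve in an elliptic K3 surface. The curve is built from linear tori, an idea taken from Auroux's disconnected symplectic surfaces in $T^4$, which are described in \cite{Gi}.

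Section \ref{sec:families} explains how a family of affine hypersurfaces gives a Stein filling, and computes the effect on homology of adding $R$. In Section \ref{sec:construction} we construct the disconnected curve (Section \ref{sec:sections}), the new factorization (Section \ref{sec:phi0}) and its partial twists (Section \ref{sec:twist}). Both theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:remarks} contains remarks and a question.

\section{Families of hypersurfaces and Stein fillings}\label{sec:families}

\subsection{Spaces of polynomials}

Let $G_0$ be a Brieskorn polynomial on $\C^n$. Choose positive integer weights for which it is homogeneous, say of degree $d$. The \emph{principal part} of a polynomial of weighted degree at most $d$ is its part of degree $d$. Let $\cP(G_0)$ be the space of such polynomials whose principal part has an isolated critical point. Let $\cP^\circ(G_0)\subset\cP(G_0)$ consist of those for which $0$ is a regular value. Both spaces are Zariski open in a vector space, and hence connected. The group $\C^*$ acts on them by
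\[
(\lambda\cdot G)(z)=\lambda^dG(\lambda^{-1}\cdot z),
\]
where $\lambda^{-1}\cdot z$ is the weighted action. This fixes the principal part and shrinks the other terms as $\lambda\to0$.

For $G_0=x^8+y^4$ we give $x,y$ the weights $1,2$, and we write simply $\cP$ and $\cP^\circ$. The allowed principal parts are $c\prod_{i=1}^4(y-c_ix^2)$, with $c\neq0$ and the $c_i$ distinct. Thus $\cP$ is homotopy equivalent to $\C^*\times\Conf_4(\C)$, where $\Conf_k$ denotes the space of unordered configurations of $k$ points. In particular,
\begin{equation}\label{eq:pi2}
\pi_2(\cP)=0.
\end{equation}

\subsection{Positive families and Lefschetz fibrations}

Let $D\subset\C$ be a closed disk centered at the origin.

\begin{definition}
A smooth map $\varphi\colon(D,\partial D)\to(\cP(G_0),\cP^\circ(G_0))$ is a \emph{positive family} if:
\begin{enumerate}
\item $\varphi$ is holomorphic near every $t$ with $\varphi(t)\notin\cP^\circ(G_0)$;
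\item $0$ is a regular value of $(t,z)\mapsto\varphi(t)(z)$.
\end{enumerate}
Its \emph{total space} is $E(\varphi)=\{(t,z)\in D\times\C^n\mid\varphi(t)(z)=0\}$.
\end{definition}

By the identity theorem, only finitely many fibers of $E(\varphi)\to D$ are singular. Replace $\varphi$ by $\lambda\cdot\varphi$ with $\lambda>0$ small. Then all fibers are nonsingular outside the open unit ball, and they are transverse to the unit sphere and to its outward weighted dilates. So we may cut them off by the unit ball without changing any homotopy type, and they form a fiber bundle away from the singular values.

Next, add to $\varphi(t)$ a small generic affine function of $z$, multiplied by a cut-off function of $t$ equal to $1$ near the singular values. By condition (2), this does not change the total space up to diffeomorphism. By Sard's theorem, the zeros of $(\varphi,\partial_z\varphi)$ become nondegenerate, so the projection to $D$ has only complex Morse critical points. In particular, $E(\varphi)$ is obtained up to homotopy from a regular fiber by attaching $n$-cells along the vanishing cycles.

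\begin{proposition}\label{prop:filling}
Let $n\geq3$ and $k\geq2$. Suppose that a positive family $\varphi$ is homotopic to $t\mapsto G_0+t^k$ as a map of pairs $(D,\partial D)\to(\cP(G_0),\cP^\circ(G_0))$. Then the link of $G_0+t^k$ has a simply connected Stein filling homotopy equivalent to $E(\varphi)$.
\end{proposition}

\begin{proof}
Rescale the whole homotopy and perturb $\varphi$ as above. Each nonsingular fiber, cut off by the unit ball, is a Stein domain deformation equivalent to the Milnor fiber $F$ of $G_0$. This is simply connected.

The boundaries of all fibers, singular or not, form a bundle of contact manifolds over the contractible parameter space $D\times[0,1]$. Gray's theorem trivializes this bundle, and hence the ends of the completions. By Moser's argument \cite[Chapter 11]{CE}, a path of nonsingular fibers then gives a symplectomorphism of completions respecting the trivialization at infinity. Consequently a loop of nonsingular fibers has a monodromy in the compactly supported symplectic mapping class group of $F$, which up to conjugation depends only on its free homotopy class. The monodromy of $\varphi|_{\partial D}$ is therefore conjugate to $\mu^k$, where $\mu$ is the symplectic Milnor monodromy of $G_0$.

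The family is holomorphic near its singular values. So the symplectic Picard--Lefschetz theorem \cite[Section 1]{Se} expresses this monodromy as the product of the Dehn twists along a distinguished collection of vanishing spheres. Attach Weinstein handles to $F\times D^2$ along these spheres, as in \cite[Section 6]{GP}. The resulting Weinstein domain is simply connected and homotopy equivalent to $E(\varphi)$. Its boundary is the contact open book with page $F$ and monodromy $\mu^k$ \cite{vK}. This open book supports the link of $G_0+t^k$, which is the $k$-fold cyclic contact cover of the standard sphere branched along the link of $G_0$ \cite{ON,KvK}. Finally, every Weinstein domain can be deformed to a Stein domain \cite[Theorem 13.5]{CE}.
\end{proof}

\subsection{Homology groups of suspensions}

If $\varphi\colon D\to\cP$ is a positive family of curves, then $\varphi+R$ is a positive family in $\cP(x^8+y^4+R)$.

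\begin{lemma}\label{lem:susp}
Let $R$, $n$ and $\Lambda$ be as in Theorem \ref{thm:general}. Then $H_1(E(\varphi);\Lambda)$ is a direct summand of $H_{n-1}(E(\varphi+R);\Lambda)$.
\end{lemma}

\begin{proof}
Put $X=D\times\C^2$, $f(t,x,y)=\varphi(t)(x,y)$ and $B=f^{-1}(0)=E(\varphi)$. Let $N$ be a tubular neighborhood of $B$ on which $f$ is the normal coordinate. Consider the projection $\pi\colon E(\varphi+R)\to X$.

Over $N$ the map $\pi$ is a homotopy equivalence, since weighted scaling of $w$ retracts $\pi^{-1}(N)$ onto $B$. Over $X\setminus B$ it is a fiber bundle, pulled back from $\C^*$ by $-f$, with fiber $K=R^{-1}(1)$. This fiber is homotopy equivalent to a wedge of $(m-1)$-spheres. Let $\mathcal L$ be the local system on $X\setminus B$ with fiber $H_{m-1}(K;\Lambda)$. Since $X$ is contractible, excision and the Serre spectral sequence for the mapping cylinder of $\pi$ give
\[
H_{m+1}(E(\varphi+R);\Lambda)\cong H_2(X\setminus B,N\setminus B;\mathcal L).
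\]

The monodromy of $K$ has order dividing $a_1\cdots a_m$. Its eigenvalues on $H_{m-1}(K;\C)$ are the numbers $\exp(2\pi i\sum k_l/a_l)$ with $0<k_l<a_l$ \cite{Bri}. By \eqref{eq:eigen} the invariant part of $H_{m-1}(K;\Lambda)$ is nonzero, and averaging splits it off. Hence the constant system $\Lambda$ is a direct summand of $\mathcal L$. It contributes
\[
H_2(X\setminus B,N\setminus B;\Lambda)\cong H_2(X,N;\Lambda)\cong H_1(B;\Lambda).\qedhere
\]
\end{proof}

\section{Construction}\label{sec:construction}

\subsection{Curves near a double elliptic curve}

Put $\hat h=Y^2-X^4-1$. The affine curve $C^\circ=\{\hat h=0\}$ is an elliptic curve $C$ with two points $O_\pm$ removed, at which $Y/X^2=\pm1$. Take $O_+$ as the origin. The involution $(X,Y)\mapsto(-X,Y)$ fixes $O_\pm$, so it is negation and $O_-$ has order two. We choose an oriented basis of the period lattice so that
\[
C=\R^2/\Z^2,\qquad O_+=(0,0),\qquad O_-=(\tfrac12,0).
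\]
The functions on $C$ with poles bounded by $kO_++kO_-$ are the restrictions of the polynomials of weighted degree at most $k$. For even $k$, Abel's theorem says that $2k$ points of $C^\circ$ are the zeros of such a function exactly when their sum is $0$. The function is then unique up to a scalar. If its leading coefficient at $O_+$ is fixed, it depends holomorphically on the points.

Let $\cQ$ be the set of polynomials of weighted degree at most $8$ with exactly $16$ distinct zeros on $C^\circ$. These zeros are simple, and the poles at $O_\pm$ have order exactly $8$.

\begin{lemma}\label{lem:double}
Let $q$ range over a compact subset of $\cQ$. For all small $\delta>0$ we have $\hat h^2-\delta q\in\cP^\circ$. The curves $\hat h^2=\delta q$ form a family topologically isomorphic to the family of double covers $v^2=q$ of $C^\circ$.
\end{lemma}

\begin{proof}
Homogenize in the weighted projective plane $\mathbb P(1,2,1)$. The curve $C$ misses the singular point and is transverse to the line at infinity. As $\delta\to0$, the curves $\hat h^2=\delta q$ converge to $C$. Near a zero of $q$ on $C$, the functions $\hat h,q$ are local coordinates, and the claim is clear there. Elsewhere, including at $O_\pm$, the curve consists of two disjoint sheets $\hat h=\pm\sqrt{\delta q}$, each $C^1$-close to $C$.
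\end{proof}

\subsection{Four sections of an elliptic surface}\label{sec:sections}

Let $T=\C/\Z[i]$, with coordinate $z=a+ib$, and let $T[2]$ be its subgroup of points of order at most two. Define four odd maps $T\to C$ by
\begin{align*}
u_1&=(a,\ 2a+2b), & u_3&=(a+\tfrac12,\ -2a+2b),\\
u_2&=(-a+4b,\ -2b), & u_4&=(-a-4b+\tfrac12,\ -2b).
\end{align*}
Their sum is zero. Each has determinant $2$ and takes a value in $\{O_+,O_-\}$ exactly on $T[2]$. At a point of $T[2]$, the value $u_1=u_2$ is one of $O_\pm$, and $u_3=u_4$ is the other. The differences
\[
u_1-u_2=(2a-4b,\ 2a+4b),\qquad u_3-u_4=(2a+4b,\ -2a+4b)
\]
have determinant $16$. Both vanish exactly on the set
\[
\Xi=\{z\in T\mid 8b\in\Z,\ 2a-4b\in\Z\},
\]
which has $16$ points and contains $T[2]$. The remaining differences are
\begin{align*}
u_1-u_3&=(\tfrac12,\ 4a), & u_1-u_4&=(2a+4b+\tfrac12,\ 2a+4b),\\
u_2-u_4&=(8b+\tfrac12,\ 0), & u_2-u_3&=(-2a+4b+\tfrac12,\ 2a-4b).
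\end{align*}
Three of them vanish nowhere, while $u_2-u_4$ vanishes on the eight circles $b\in\frac1{16}+\frac18\Z$.

Choose an odd function $\beta\colon\R/\Z\to[-1,1]$ supported close to these eight values of $b$ and equal to $\pm1$ at each of them. For a small $\kappa>0$, add $(0,\kappa\beta(b))$ to $u_2$ and subtract it from $u_4$. Now $u_2-u_4$ vanishes nowhere, and the other properties listed above persist.

Let $t\colon T\to\mathbb{CP}^1$ be the quotient by $\pm1$. We normalize it so that $t=\infty$ is the image of a point outside $\Xi$ with $\frac3{16}<b<\frac12$. There is an odd meromorphic function $\sigma$ on $T$ with $\sigma^2=s(t)$, where $s$ is the monic quartic vanishing on $t(T[2])$. The circle $b=\frac3{16}$ maps bijectively to a circle $\gamma\subset\C$, with which we identify it. The disk bounded by $\gamma$ is the image of $|b|\leq\frac3{16}$. It contains two roots of $s$ and two further points of $t(\Xi)$.

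Choose a monic polynomial $r(t)$ of degree $16$ with simple roots, exactly four of which lie inside $\gamma$. We require their preimages in $T$ to avoid $\Xi$ and the support of $\beta$.

We now make the $u_i$ holomorphic near each point $z_0$ of $\Xi\cup\{r\circ t=0\}$. In a flat holomorphic coordinate on $C$, we have near $z_0$
\[
u_i=u_i(z_0)+A_i(z-z_0)+B_i\overline{(z-z_0)} .
\]
Multiply the last term by a cut-off function of $|z-z_0|$, with values in $[0,1]$, which vanishes near $z_0$ and equals $1$ outside a small disk. We use the same function for all $i$ and $z_0$. The maps remain odd, their sum remains zero, and they move arbitrarily little. A real linear map $A\zeta+B\bar\zeta$ of positive determinant has $|A|>|B|$, so shrinking $B$ creates no new zeros. The determinants computed above therefore give the following.

\begin{lemma}\label{lem:u}
The odd maps $u_1,\dots,u_4\colon T\to C$ have sum zero, are holomorphic near $\Xi\cup\{r\circ t=0\}$, and satisfy:
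\begin{enumerate}
\item $u_i$ meets $\{O_+,O_-\}$ exactly on $T[2]$, and does so transversely;
\item $u_1-u_2$ and $u_3-u_4$ vanish exactly on $\Xi$, and their zeros are simple;
\item $\{u_1(z),u_2(z)\}\cap\{u_3(z),u_4(z)\}=\emptyset$ for all $z$.\qed
\end{enumerate}
\end{lemma}

Consider the family of curves defined by
\[
h_t(x,y)=y^2-x^4-s(t)^2=\sigma^4\,\hat h(x/\sigma,y/\sigma^2).
\]
The maps $p_i=(\sigma X(u_i),\sigma^2Y(u_i))$ are even in $z$, so they are functions of $t$, and $h_t(p_i(t))=0$. At $O_\pm$ the functions $X$ and $Y$ have poles of orders $1$ and $2$, while $\sigma$ has simple zeros on $T[2]$. Hence the $p_i$ extend holomorphically across the roots of $s$.

Over such a root, $\{h_t=0\}$ is the union of the parabolas $y=\pm x^2$. By Lemma \ref{lem:u}, the points $p_1,p_2$ lie on one of them and $p_3,p_4$ on the other. Within each pair, the $x$-coordinates are nonzero and distinct.

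\begin{lemma}\label{lem:g}
There is a smooth family of polynomials
\[
g_t=c_1y+c_2x^2+c_3x+c_4\quad(t\in\C),\qquad c_2+c_1=1,\quad c_2-c_1\neq0,
\]
whose zero divisor on $\{h_t=0\}$ is $p_1(t)+\dots+p_4(t)$. It is holomorphic in $t$ near $t(\Xi)$ and near the roots of $r$.
\end{lemma}

\begin{proof}
For $z\notin T[2]$, let $\hat g_z$ be the polynomial of weighted degree $2$ with zero divisor $\sum u_i(z)$ on $C$, normalized by $\hat g_z/X^2=1$ at $O_+$. Put $g_t=\sigma^2\hat g_z(x/\sigma,y/\sigma^2)$. Since $\hat g_{-z}(X,Y)=\hat g_z(-X,Y)$, this depends only on $t$. It has the required properties away from the roots of $s$.

Near a root of $s$, the conditions $g(p_i(t))=0$ form a holomorphic $4\times4$ linear system for $(c_1,\dots,c_4)$. Its determinant vanishes identically, by the previous paragraph. At the root itself, $g$ restricts to $(c_2\pm c_1)x^2+c_3x+c_4$ on the two parabolas. If a solution has one of $c_2\pm c_1$ equal to zero, then $c_3=c_4=0$, and so the other is zero as well. Thus the system has constant rank three, and $c_2\pm c_1\neq0$ for its nonzero solutions. The normalized solution therefore extends holomorphically, and it has exactly two simple zeros on each parabola.
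\end{proof}

By Lemma \ref{lem:u}(3), the set $\{h=g=0\}\subset\C\times\C^2$ is the \emph{disjoint} union of two sets. We call them $Z_1$, the union of the graphs of $p_1$ and $p_2$, and $Z_2$, the union of the graphs of $p_3$ and $p_4$.

\subsection{A positive family with nonzero first Betti number}\label{sec:phi0}

Let $\Omega\subset\C\setminus\gamma$ be a union of small disjoint open disks around $t(\Xi)$ and the roots of $r$, such that $g_t$ is holomorphic near $\overline\Omega$. Let $D$ be a disk containing $\overline\Omega\cup\gamma$ in its interior. Define
\[
q_t=g_t^4-\varepsilon r(t),\qquad \varphi_0(t)=h_t^2-\delta q_t\qquad(t\in D).
\]
The constants are chosen in the order $\kappa,\eta,\varepsilon,\delta$, each positive and sufficiently small in terms of the earlier ones. The role of $\eta$ is as follows.

The top weight parts of $h_t$ and $g_t$ have no common zero other than the origin. So $(t,h,g)\colon D\times\C^2\to D\times\C^2$ is proper. Choose $\eta$ so that $\{|g|\leq2\eta,\ |h|\leq\eta\}$ lies in the union of two disjoint neighborhoods of $Z_1$ and $Z_2$. We also require that, away from the disks around $t(\Xi)$, this set consists of four disjoint neighborhoods of the sections, on each of which $(t,h,g)$ are coordinates. Then choose $\varepsilon$ with $\varepsilon|r|<\eta^4/2$ on $D$, and $\delta$ so that $|h|<\eta$ on $E(\varphi_0)\cap\{|g|\leq2\eta\}$.

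\begin{proposition}\label{prop:phi0}
For generic such $\varepsilon$ and $\delta$, the map $\varphi_0$ is a positive family. The loop $\varphi_0|_{\partial D}$ is freely homotopic in $\cP^\circ$ to $x^8+y^4+t^{16}$, $t\in\partial D$.
\end{proposition}

\begin{proof}
The principal part of $\varphi_0(t)$ is the product of the two forms
\[
y^2-x^4\pm\sqrt\delta\,(c_1y+c_2x^2)^2 .
\]
For small $\delta$, each is a quadratic in $y/x^2$ with distinct roots. They have no common root, since $c_2\pm c_1\neq0$. Hence $\varphi_0(t)\in\cP$.

For $t\notin\Omega$ we have
\begin{equation}\label{eq:rescale}
\varphi_0(t)=\sigma\cdot(\hat h^2-\delta\hat q_z),\qquad \hat q_z=\hat g_z^4-\varepsilon r/s^4 ,
\end{equation}
where the dot is the $\C^*$-action. The polynomial $\hat q_z$ is defined on the compact set $t^{-1}(\mathbb{CP}^1\setminus\Omega)$, because $r/s^4=1$ at infinity. On this set $\hat g_z$ has four simple zeros on $C^\circ$, and $r/s^4\neq0$. For small $\varepsilon$, therefore, $\hat q_z\in\cQ$, with a cluster of four zeros near each $u_i(z)$. By Lemma \ref{lem:double}, all singular fibers lie over $\Omega$, where $\varphi_0$ is holomorphic.

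Over $\Omega$, take $\varepsilon$ to be a regular value of $g^4/r$ on $\{r\neq0\}$. Then $dq\neq0$ along $\{q=0\}$; at the points where also $r=0$, this holds because $dq=-\varepsilon r'\,dt$. Take $\delta$ to be a regular value of $h^2/q$ on $\{q\neq0\}$. Then $0$ is a regular value of $h^2-\delta q$, so $\varphi_0$ is a positive family.

Outside $D$ we can choose a single-valued branch $\sigma\sim t^2$. The family $\hat h^2-\delta\hat q_z$ in \eqref{eq:rescale} extends within $\cP^\circ$ over the disk $\mathbb{CP}^1\setminus\operatorname{int}D$. So $\varphi_0|_{\partial D}$ is homotopic to $\theta\mapsto e^{2i\theta}\cdot P$ for some $P\in\cP^\circ$. As $\cP^\circ$ is connected, we may take $P=x^8+y^4+1$. This gives the loop $x^8+y^4+e^{16i\theta}$.
\end{proof}

The total space $B_0=E(\varphi_0)$ is covered by the open sets $\{|g|<2\eta\}$ and $\{|g|>\eta\}$. The first is a disjoint union $U_1\sqcup U_2$ of open sets, with $U_k$ near $Z_k$. On the second,
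\[
\left|\frac{h^2}{\delta g^4}-1\right|=\frac{\varepsilon|r|}{|g|^4}<\frac12 .
\]
So it is a disjoint union $V_+\sqcup V_-$ of open sets, according to the sign of $\operatorname{Re}(h/g^2)$. Let
\begin{equation}\label{eq:ell}
\ell\in H^1(B_0;\Z)
\end{equation}
be the Mayer--Vietoris coboundary of the indicator function of $U_1\cap V_+$. It takes the value $\pm1$ on a loop that runs once through $U_1,V_+,U_2,V_-$ in this order. Such a loop appears in the next subsection.

\subsection{Partial twists}\label{sec:twist}

Along $\gamma$, the difference $u_4-u_2=(0,\pm2\kappa)$ is constant. Let $U$ be the round open disk about $0$, in the flat coordinate of $C$, whose radius is twice the length of this vector. For $z\in\gamma$, the disk $u_2(z)+U$ and the points $u_1(z)$, $u_3(z)$, $O_+$, $O_-$ are separated by distances bounded below independently of the small constant $\kappa$. For small $\varepsilon$, the disk $u_2(z)+U$ contains exactly eight zeros of $\hat q_z$, namely the clusters at $u_2$ and $u_4$. Subtracting $u_2(z)$, we obtain a loop
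\[
c\colon\gamma\to\Conf_8(U).
\]

\begin{lemma}\label{lem:null}
The loop $c$ is null-homotopic.
\end{lemma}

\begin{proof}
The vector field $2Y\partial_X+4X^3\partial_Y$ on $C$ is a nonzero constant in the flat coordinate. Put $\xi=2y\partial_x+4x^3\partial_y$ and $e_i(t)=(\xi g_t)(p_i(t))$. The derivative of $\hat g_z$ at $u_i(z)$ is then a fixed nonzero multiple of $e_i/\sigma^3$. Hence the cluster at $u_i$ consists of the points $u_i+\varepsilon^{1/4}(\rho+o(1))$, uniformly on $\gamma$, where
\[
\rho^4=\mathrm{const}\cdot\frac{r}{s^4}\cdot\frac{\sigma^{12}}{e_i^4}=\mathrm{const}\cdot\frac{rs^2}{e_i^4}.
\]

The function $e_i$ is continuous on the disk bounded by $\gamma$. It vanishes exactly where $p_i$ is a multiple zero of $g_t$ on $\{h_t=0\}$. This happens at the two points of $t(\Xi\setminus T[2])$ inside $\gamma$. By Lemma \ref{lem:u}(2), $e_i$ is holomorphic with a simple zero at each of them. The winding number of $rs^2/e_i^4$ along $\gamma$ is therefore
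\[
4+2\cdot2-4\cdot2=0 .
\]
So each branch of $\rho$ is a null-homotopic loop in $\C^*$. Since $u_4-u_2$ is constant, the lemma follows.
\end{proof}

Fix $t_0\in\gamma$ and let $\Sigma$ be the fiber of $B_0$ over $t_0$. By Lemma \ref{lem:double}, it is a double cover of $C^\circ$ branched at the four clusters. Choose an embedded arc $\alpha\subset u_2(t_0)+U$ from a branch point near $u_2$ to a branch point near $u_4$, missing the other branch points. We arrange that it leaves the component of $\{|g|<2\eta\}$ at $u_2$ once and enters the component at $u_4$ once. Its preimage is a simple closed curve $S\subset\Sigma$. This curve goes from $U_1$ to $U_2$ on one sheet and returns on the other. We orient it so that
\begin{equation}\label{eq:ellS}
\ell(S)=1 .
\end{equation}

By Lemma \ref{lem:null}, there is a smooth map $\gamma\times\R/\Z\to\Conf_8(U)$ which equals $c$ on $\gamma\times\{0\}$ and represents the half twist along $\alpha$ on $\{t_0\}\times\R/\Z$. Add $u_2(z)$ back and adjoin the other eight zeros of $\hat q_z$. This gives $16$ distinct points of $C$ for each $(z,\theta)\in\gamma\times\R/\Z$.

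The sum of these points is a vector $\Delta(z,\theta)$ of size $O(\kappa)$, which vanishes for $\theta=0$. Translate all $16$ points by $-\Delta/16$. They remain distinct, they still avoid $O_\pm$ because $\kappa$ is small, and now their sum is zero. So they are the zeros of a unique function on $C$ with poles $8O_++8O_-$ and the same leading coefficient at $O_+$ as $\hat q_z$. This function can be written uniquely as
\[
\hat q_{z,\theta}=\hat q_z+A(X)+YA'(X)\in\cQ,\qquad \deg A\leq8,\quad\deg A'\leq6,
\]
and $\hat q_{z,0}=\hat q_z$. We take $\delta$ small enough for Lemma \ref{lem:double} to apply to this compact family as well. Then
\[
\Psi\colon\gamma\times\R/\Z\to\cP^\circ,\qquad\Psi(z,\theta)=\sigma\cdot(\hat h^2-\delta\hat q_{z,\theta})
\]
agrees with $\varphi_0$ on $\gamma\times\{0\}$.

The monodromy of $\Psi$ along $\{t_0\}\times\R/\Z$ is a lift of the half twist, since the loop of small translations is contractible. This lift preserves the two sheets near $O_+$, as the leading coefficient there is constant. It is therefore the Dehn twist $\tau_S$.

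For $j\geq1$, cut $D$ along $\gamma$ and insert the annulus $\gamma\times[0,j]$, mapped to $\cP^\circ$ by $\Psi$. After reparametrizing and smoothing near $\gamma$, we obtain a positive family $\varphi_j\colon D\to\cP$. It agrees with $\varphi_0$ outside a neighborhood of $\gamma$. Put $B_j=E(\varphi_j)$.

\begin{proposition}\label{prop:H1}
For every $j\geq0$, the group $\Z/j\Z$ is a direct summand of $H_1(B_j;\Z)$.
\end{proposition}

\begin{proof}
Let $D'$ be the disk bounded by $\gamma$. Let $D''\subset D$ be a closed disk that meets $D'$ only at $t_0$ and contains the rest of $\overline\Omega$ in its interior. Let $K',K''\subset H_1(\Sigma;\Z)$ be the kernels of the maps to the first homology of $B_0|_{D'}$ and $B_0|_{D''}$. Up to homotopy, each of these two spaces is obtained from $\Sigma$ by attaching $2$-cells, and $B_j$ is obtained by gluing them along $\Sigma$ by $\tau_S^{\pm j}$. Thus
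\[
H_1(B_j;\Z)=H_1(\Sigma;\Z)\big/\bigl((\tau_S^{\pm j})_*K'+K''\bigr).
\]
The class $\ell$ of \eqref{eq:ell} is defined on all of $B_0$, so it vanishes on $K'$ and $K''$. By the Picard--Lefschetz formula, $(\tau_S^{\pm j})_*v=v\pm j\langle v,S\rangle S$. Hence $\ell$ induces a homomorphism $H_1(B_j;\Z)\to\Z/j\Z$, which sends $S$ to $1$ by \eqref{eq:ellS}. It remains to show that $jS=0$ in $H_1(B_j;\Z)$.

Away from the disks around $t(\Xi)$, the part of $B_0$ near the section $p_2$ is given in the coordinates $(t,h,g)$ by
\[
h^2=\delta\bigl(g^4-\varepsilon r(t)\bigr),\qquad|g|<2\eta .
\]
Its fiber $\Sigma_2\subset\Sigma$ over $t_0$ is the Milnor fiber of the singularity $h^2=\delta g^4$, to which it degenerates over each root of $r$. Both $D'$ and $D''$ contain a root of $r$. In each disk, such a root can be joined to $t_0$ by an arc avoiding the other components of $\Omega$. So the image of $H_1(\Sigma_2;\Z)$ lies in $K'\cap K''$.

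Take an arc joining the endpoint of $\alpha$ near $u_2$ to another branch point of the same cluster, and otherwise disjoint from $\alpha$ and from the branch points. Its preimage is a cycle $v\subset\Sigma_2$ with $\langle v,S\rangle=\pm1$. Both $v$ and $v\pm jS$ vanish in $H_1(B_j;\Z)$, and hence so does $jS$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
All the families $\varphi_j$ have the same boundary loop. By Proposition \ref{prop:phi0} and \eqref{eq:pi2}, each of them is homotopic to $t\mapsto x^8+y^4+t^{16}$ as a map of pairs $(D,\partial D)\to(\cP,\cP^\circ)$. Add $R$ to this homotopy and apply Proposition \ref{prop:filling} with $G_0=x^8+y^4+R$ and $k=16$. We obtain a simply connected Stein filling $W_j$ of the link of $x^8+y^4+t^{16}+R$, homotopy equivalent to $E(\varphi_j+R)$. By Lemma \ref{lem:susp} and Proposition \ref{prop:H1}, $\Lambda/j\Lambda$ is a direct summand of $H_{n-1}(W_j;\Lambda)$.
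\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take
\[
(a_1,\dots,a_{n-2})=\begin{cases}(3,3)&(n=4),\\(3,3,15)&(n=5),\\(3,3,16,\dots,16)&(n\geq6).\end{cases}
\]
Condition \eqref{eq:eigen} follows from the identities
\[
\tfrac13+\tfrac23=\tfrac13+\tfrac13+\tfrac5{15}=\tfrac8{16}+\tfrac8{16}=\tfrac4{16}+\tfrac4{16}+\tfrac8{16}=1 .
\]
For every prime $p>5$, the group $H_{n-1}(W_p;\Z)$ has $p$-torsion. A finitely generated abelian group has $p$-torsion for only finitely many $p$. Hence the $W_p$ represent infinitely many homotopy types.

Next we check that the singularity is terminal. A Brieskorn polynomial $f$ is nondegenerate for its Newton polyhedron. So it has a toric resolution whose exceptional divisors correspond to positive integer weight vectors $v$ and have discrepancies $\sum v_i-v(f)-1$, where $v(f)$ is the least weight of a monomial of $f$ (see \cite[Section 4]{Re}). We need $\sum v_i\geq v(f)+2$. Adding variables increases the left side and does not increase the right side, so it suffices to treat $n=4$. With $e=v(f)\geq3$ we have
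\[
\sum v_i\geq\lceil e/8\rceil+\lceil e/4\rceil+\lceil e/16\rceil+2\lceil e/3\rceil .
\]
For $e=3,\dots,9$ the right side equals $5,7,8,8,10,10,12$. For $e\geq10$ it is at least $53e/48>e+1$. In all cases it is at least $e+2$.

Finally, Liu, Sano and Tasin \cite{LST} proved that the link of $z_0^{b_0}+\dots+z_n^{b_n}$ carries a Sasaki--Einstein metric if
\[
1<\sum_{i=0}^n\frac1{b_i}<1+\frac n{\max b_i}.
\]
In our examples $\max b_i=16$. The sum is $\frac{53}{48}+\frac1{15}$ for $n=5$ and $\frac{53}{48}+\frac{n-4}{16}$ otherwise, so both inequalities hold.
\end{proof}

\subsection{Remarks on Theorem \ref{thm:main}}\label{sec:remarks}

The fillings $W_j$ are $(n-2)$-connected, so their first Chern classes vanish. The filling $W_0$ has $b_{n-1}>0$, whereas the Milnor fiber is $(n-1)$-connected. Thus the contact link of a terminal singularity does not determine even the rational cohomology of its Stein fillings. In particular, the question from \cite{Z1} quoted in the introduction has a negative answer for these links.

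The Euler characteristic, on the other hand, is that of the Milnor fiber. Indeed, the number of vanishing cycles of $\varphi_j$ is its intersection number with the hypersurface $\cP\setminus\cP^\circ$. This depends only on the homotopy class of the map of pairs, and so it equals $16\cdot21=336$. As a check, the roots of $r$ contribute $16\cdot12$, the six points of $t(\Xi\setminus T[2])$ contribute $6\cdot16$, and the roots of $s$ contribute $4\cdot12$.

The assumption $n\geq4$ enters through \eqref{eq:eigen}, which cannot hold for $m=1$. Since finiteness holds for $n=2$, one dimension is left open.

\begin{question}
Does the link of every isolated terminal threefold singularity have only finitely many Stein fillings up to homotopy equivalence? What about canonical threefold singularities?
\end{question}

\end{document}
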